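# The equivariant spectral flow detects bifurcation for every symmetry group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izydorek, Janczewska, Starostka and Waterstraat proved that a non-zero equivariant spectral flow forces bifurcation of critical points when the symmetry group is a "nice" compact Lie group. This hypothesis already excludes $\mathbb Z/5$. We prove the theorem for every group of orthogonal operators, replacing the Conley index by a Reidemeister torsion of isolated critical points. We also prove a converse. For a path of Hessians with invertible endpoints and nowhere dense singular set, the equivariant spectral flow determines exactly which subsets of the singular set occur as bifurcation sets.

## 1. Introduction

Let a group $G$ act by orthogonal operators on a real Hilbert space $H$, and let $I=[0,1]$. An *invariant family* is a map $f:I\times U\to\mathbb R$, where $U$ is an open ball about $0$ or all of $H$, such that:

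- each $f_\lambda$ is $G$-invariant and $C^2$, and $f,\nabla f,D^2f$ are continuous on $I\times U$;
- $\nabla f_\lambda(0)=0$, and the Hessian $L_\lambda$ of $f_\lambda$ at $0$ is Fredholm.

A parameter $\lambda$ is *regular* if $L_\lambda$ is invertible. The other parameters form the singular set $\Sigma(L)$. Let $\operatorname{Bif}(f)$ be the set of $\lambda$ for which $(\lambda,0)$ is a limit of pairs $(\mu,u)$ with $u\ne0$ and $\nabla f_\mu(u)=0$. It is closed, and it lies in $\Sigma(L)$ by the implicit function theorem.

We write $\operatorname{sf}_G(L;a,b)\in RO(G)$ for the equivariant spectral flow of $L$ over $[a,b]$. It was introduced in [IJW] and is recalled in Section 2. The negative spectral subspace of an operator is denoted by $E^-$.

### Previous results

Fitzpatrick, Pejsachowicz and Recht [FPR] proved that a non-zero integer spectral flow between regular parameters forces bifurcation; see [PW] for continuous families.

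A compact Lie group is *nice* if any two of its representations whose one-point compactifications are equivariantly homotopy equivalent are isomorphic. For nice groups and finite Morse indices, Smoller and Wasserman [SW] proved that there is bifurcation if $L_0,L_1$ are invertible and $E^-(L_0)\not\cong E^-(L_1)$. The following theorem contains both results.

**Theorem** ([IJSW, Theorem 3.1]). *Let $G$ be a nice compact Lie group and let $H$ be separable. If $L_0,L_1$ are invertible and $\operatorname{sf}_G(L;0,1)\neq0$, then $\operatorname{Bif}(f)\ne\emptyset$.*

To my knowledge this is the best result of its kind; it is still quoted with the niceness hypothesis in the recent paper [GPW]. Other criteria use spectral flows on fixed subspaces [GPW] or equivariant degrees [Ge, Ry, Gh]. They give additional conclusions when they apply, but they do not detect the example below.

In the converse direction, Alexander and Fitzpatrick [AF] treated trivial $G$ and an isolated singular parameter. They showed that if the spectral flow vanishes, then locally some family with the given Hessians does not bifurcate.

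### New results

**Theorem A.** *Let $G$ be any group and $f$ an invariant family.*

1. *If $a<b$ are regular and $\operatorname{sf}_G(L;a,b)\ne0$, then $\operatorname{Bif}(f)\cap(a,b)\neq\emptyset$.*
2. *Suppose in addition that $\lambda_0$ is the only singular parameter in $(a,b)$. Then either $0$ is a non-isolated critical point of $f_{\lambda_0}$, or for every $\lambda\ne\lambda_0$ in a one-sided neighbourhood of $\lambda_0$ there is a critical point $u_\lambda\neq0$ of $f_\lambda$, with $u_\lambda\to0$ as $\lambda\to\lambda_0$.*

Let $J_G(L)$ be the set of parameters each of whose neighbourhoods contains an interval $[a,b]$ with regular endpoints and $\operatorname{sf}_G(L;a,b)\ne0$.

**Theorem B.** *Let $G$ be any group and $L$ a continuous path on $I$ of equivariant selfadjoint Fredholm operators. Suppose that the regular parameters are dense and include $0$ and $1$. A set $S\subset I$ equals $\operatorname{Bif}(f)$ for some invariant family $f$ with Hessians $L$ if and only if $S$ is closed and*
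$$J_G(L)\subset S\subset\Sigma(L).$$

In particular, the Hessians force bifurcation at an isolated singular parameter if and only if the equivariant spectral flow across it is non-zero. Even for trivial $G$, Theorem B extends the result of [AF] stated above.

Theorem A rests on the following finite-dimensional result.

**Theorem C.** *Let $V$ be a finite-dimensional orthogonal representation of a group $G$, and let $B\subset V$ be a closed ball about $0$. Let $\mathcal N$ be the space, with the $C^1$ topology, of invariant $C^1$ functions on $B$ whose only critical point is $0$. There is a locally constant map $\kappa:\mathcal N\to RO(G)$ such that $\kappa(\phi)=[E^-(D^2\phi(0))]$ whenever $\phi$ is $C^2$ and $D^2\phi(0)$ is invertible.*

### An example

Let $G=\mathbb Z/5$ and $\omega=e^{2\pi i/5}$. Let a generator act on $E=\mathbb C^2$ by $\omega$ and on $F=\mathbb C^2$ by $\omega^2$. Squaring both coordinates and normalising gives an equivariant map of unit spheres $S(E)\to S(F)$ of degree $4$. Modifying it on a free orbit of discs gives one of degree $-1$. As both actions are free, this map is an equivariant homotopy equivalence.

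Consider $L_\lambda=(2\lambda-1)(1_E\oplus(-1_F))$. The equivariant Conley indices of $0$ at the two ends agree. So do the equivariant gradient degrees, which are their Euler characteristics [Ge]. The spectral flow on every fixed subspace is zero. Nevertheless $\operatorname{sf}_G(L;0,1)=[E]-[F]\ne0$, so by Theorem A every invariant family with these Hessians bifurcates.

### Method

We attach to a possibly degenerate isolated critical point a torsion that is constant under deformations without bifurcation. The idea of distinguishing linear actions by torsion goes back to Reidemeister, Franz [Fr] and de Rham [dR]; see also [Mi, Ro]. We work piecewise linearly, so no equivariant transversality is needed. The alternative in Theorem A(2) is modelled on [Ra].

## 2. The equivariant spectral flow

For an arbitrary group $G$, let $RO(G)$ be the Grothendieck group of its finite-dimensional orthogonal representations. These are completely reducible, so $[E]=[F]$ if and only if $E\cong F$.

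Let $\mathcal F$ be the space of equivariant selfadjoint Fredholm operators on $H$. For $c>0$, let $\mathcal F_c$ be the open set of those $A$ for which $\pm c$ are not in the spectrum and $1_{[-c,c]}(A)$ has finite rank. For $A\in\mathcal F_c$ put $e_c(A)=[\operatorname{im}1_{[0,c]}(A)]$. Given a path $L$, choose $a=\lambda_0<\dots<\lambda_m=b$ with $L([\lambda_{i-1},\lambda_i])\subset\mathcal F_{c_i}$, and set
$$\operatorname{sf}_G(L;a,b)=\sum_i\big(e_{c_i}(L_{\lambda_i})-e_{c_i}(L_{\lambda_{i-1}})\big).$$

This is the definition in [IJW], and it needs no hypothesis on $G$. Indeed, if two equivariant orthogonal projections are at distance less than $1$, each maps the range of the other isomorphically onto its own range. Hence $e_c-e_{c'}$ is locally constant on $\mathcal F_c\cap\mathcal F_{c'}$, and $e_c$ is locally constant on the invertible elements of $\mathcal F_c$. Subdividing intervals and squares shows that the sum is well defined and has the following properties.

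- **(S1)** It is additive under concatenation and direct sums. It is unchanged by conjugation with a path of equivariant orthogonal operators.
- **(S2)** It vanishes on paths of invertible operators. It is invariant under homotopies whose endpoints remain invertible.
- **(S3)** In finite dimensions it equals $[E^-(L_a)]-[E^-(L_b)]$.

## 3. Torsion of polyhedral pairs

In Sections 3 and 4, $\Gamma$ is a cyclic group of finite order $n$, and $V$ is a finite-dimensional orthogonal representation of $\Gamma$. Characters are homomorphisms $\Gamma\to S^1$.

### 3.1. Chain complexes

For a bounded chain complex $C$ of finite-dimensional Hermitian spaces, put
$$t(C)=\sum_q(-1)^q\log{\det}'\partial_q,$$
where $\det'$ is the product of the non-zero singular values. This number is additive under orthogonal sums and changes sign when degrees are shifted by one.

If $C$ is acyclic, then up to an overall sign convention $t(C)$ is the logarithm of the modulus of the usual torsion in orthonormal bases. We therefore have the following standard facts [Mi, §3].

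- **(T1)** If $C'\subset C$ are acyclic, then $t(C)=t(C')+t(C/C')$ for the induced metrics.
- **(T2)** If $C$ is the complexification of an acyclic complex of based free abelian groups, with the bases orthonormal, then $t(C)=0$.

By singular value decomposition, every complex is an orthogonal sum of one-term complexes $\mathbb C$ and acyclic two-term complexes. A direct check for the former and (T1) for the latter give:

- **(T3)** The mapping cone of the identity of any complex is acyclic and has $t=0$.

If $\Gamma$ acts unitarily on $C$ and $\chi$ is a character, let $C^\chi$ be the subcomplex on which $\Gamma$ acts by $\chi$. Put $t_\chi(C)=t(C^\chi)$.

- **(T4)** Suppose that $C$ and $C'$ each have one-dimensional homology, lying in even degree and with trivial action. Then so does $C\otimes C'$, and $t_\chi(C\otimes C')=t_\chi(C)+t_\chi(C')$.

To see (T4), split off the homology orthogonally, leaving acyclic complexes $A$ and $A'$. It suffices to show that $t_\chi(A\otimes A')=0$. The complex $A$ is an orthogonal sum of complexes $\mathbb C_\psi\to\mathbb C_\psi$, where $\psi$ is a character. The tensor product of such a complex with $A'$ is an extension of two copies of $\mathbb C_\psi\otimes A'$ whose shifts differ by one. Now apply (T1).

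### 3.2. Polyhedra

A *polyhedron* is a finite union of compact convex polytopes. Let $Y\subset X\subset V$ be invariant polyhedra. An *admissible decomposition* of $(X,Y)$ is an invariant polytopal complex with underlying set $X$ and with $Y$ a subcomplex, in which the stabiliser of each cell fixes that cell pointwise.

Admissible decompositions exist, and any two have a common admissible subdivision. To see this, take a finite invariant hyperplane arrangement in which all the polytopes concerned, and all fixed spaces $V^\gamma$, are unions of faces. If $\gamma$ preserves a bounded face, it fixes its barycentre, so the face lies in $V^\gamma$.

Let $C(X,Y)$ be the relative cellular chain complex over $\mathbb C$, with the oriented cells orthonormal. Define $\mathcal T(X,Y)$ to be the following data:

- the isomorphism class of the graded $\Gamma$-module $H_*(X,Y;\mathbb C)$;
- the numbers $\tau_\chi(X,Y)=t_\chi(C(X,Y))$, for all characters $\chi$ not occurring in this homology.

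Call $(X,Y)$ *negligible* if its homology and all its $\tau_\chi$ vanish.

**Lemma 3.1.**

1. *$\mathcal T(X,Y)$ is independent of the admissible decomposition.*
2. *It depends only on the set $X\setminus Y$.*
3. *Let $Z\subset Y\subset X$. If $(Y,Z)$ is negligible, then $\mathcal T(X,Z)=\mathcal T(X,Y)$. If $(X,Y)$ is negligible, then $\mathcal T(X,Z)=\mathcal T(Y,Z)$.*

*Proof.* (1) By (T1), it suffices to show that the mapping cone of a subdivision chain map has $t_\chi=0$. Filter this cone by the skeleta of the coarser decomposition. The successive quotients are orthogonal sums of complexes $B_\sigma$, one for each coarse cell $\sigma\not\subset Y$. Here $B_\sigma$ is the cone of the subdivision map of $(\sigma,\partial\sigma)$.

Each $B_\sigma$ is defined and acyclic over $\mathbb Z$, so $t(B_\sigma)=0$ by (T2). The stabiliser of $\sigma$ acts trivially on $B_\sigma$. Hence the $\chi$-part of the sum over the orbit of $\sigma$ is either zero or isometric to $B_\sigma$. Now (T1) gives the claim.

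(2) Use one arrangement for two pairs with the same difference set. Their relative chain complexes then coincide.

(3) Use the homology sequence of the triple and (T1). ∎

**Lemma 3.2.** *Let $V_+,V_-$ be unitary representations of $\Gamma$, and let $m_\psi$ be the multiplicity of the character $\psi$ in $V_-$. There are invariant convex polytopes $D_\pm\subset V_\pm$, containing $0$ in their interiors, such that the pair $(D_+\times D_-,D_+\times\partial D_-)$ has the following properties. Its homology is the trivial module $\mathbb C$ in degree $\dim_{\mathbb R}V_-$, and*
$$\tau_\chi=\sum_\psi m_\psi\,c_\chi(\psi)\qquad(\chi\neq1).$$
*Here $c_\chi(\psi)$ depends only on $\chi$ and $\psi$. If $\psi$ is faithful and $\gamma_\psi\in\Gamma$ is defined by $\psi(\gamma_\psi)=e^{2\pi i/n}$, then*
$$c_\chi(\psi)=\log|1-\chi(\gamma_\psi)|.$$

*Proof.* Split $V_\pm$ into lines $\mathbb C_\psi$. In each line take the regular $3n$-gon $D_\psi$, triangulated from its centre. Let $D_\pm$ be the products of these polygons. The product decomposition is admissible.

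Let $\chi\ne1$. The complex $C(D_\psi)^\chi=C(D_\psi,\{0\})^\chi$ is the cone of the identity of $C(\partial D_\psi)^\chi$, so $\tau_\chi(D_\psi)=0$ by (T3). By (T4) and (T1), the first assertions hold with
$$c_\chi(\psi)=\tau_\chi(D_\psi,\partial D_\psi)=-\tau_\chi(\partial D_\psi).$$

Identify each edge of $\partial D_\psi$ with its initial vertex. The boundary map becomes $R-1$, where $R$ is the cyclic shift of order $3n$. If $\psi$ is faithful, the generator $\gamma_\psi$ acts as $R^3$. The eigenvalues of $R$ on the $\chi$-part are then the three cube roots of $\chi(\gamma_\psi)$. Thus $|\det(R-1)|=|1-\chi(\gamma_\psi)|$ on that part. ∎

## 4. Torsion of an isolated critical point

Fix an invariant convex polytope $P\subset V$ with $0$ in its interior. In this section all functions are invariant and defined on $3P$, and all sublevel sets are taken in $3P$. "PL" means continuous and piecewise affine with finitely many pieces.

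Let $\mathcal L$ be the closure of the invariant PL functions in the norm $\max|g|+\operatorname{Lip}(g)$. It contains every invariant function that is $C^1$ near $3P$: interpolate on a fine rescaling of a periodic triangulation of $V$, and average over $\Gamma$.

We say that $g$ *increases along $v$ at $x$* if there are $c>0$ and an open neighbourhood $W$ of $x$ such that
$$g(y+tv)-g(y)\ge ct\qquad\text{whenever }t\ge0\text{ and }y,\,y+tv\in W.$$
The same inequality then holds on $W$, with $c/2$ in place of $c$, for all functions close to $g$ in norm. For fixed $x$ and $v$, the property passes to maxima, minima and convex combinations.

Call $x$ *noncritical* for $g$ if $g$ increases at $x$ along a vector fixed by the stabiliser $\Gamma_x$. We always take $W$ so small that $\Gamma_y\subset\Gamma_x$ for $y\in W$, so that the same vector serves throughout $W$. If $g$ is $C^1$ and $\nabla g(x)\ne0$, then $x$ is noncritical, with $v=\nabla g(x)$.

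**Lemma 4.1.** *Let $g\le h$ be PL, and let $Z$ be the closure of $\{g\le0<h\}$. Suppose that $Z\subset2P$, and that at each $x\in Z$ both $g$ and $h$ increase along a common $\Gamma_x$-fixed vector. Then $(\{g\le0\},\{h\le0\})$ is negligible.*

*Proof.* For $x\in Z$ with vector $v$, choose a box
$$R=\{x+y+tv:\ y\in D,\ |t|\le r\}\subset\operatorname{int}3P,$$
where $D$ is a $\Gamma_x$-invariant convex polytope that is a neighbourhood of $0$ in $v^\perp$. Take the box so small that $g$ and $h$ increase along $v$ at a positive rate throughout $R$, and that $\gamma R\cap R=\emptyset$ for $\gamma\notin\Gamma_x$.

Choose finitely many such boxes $R_1,\dots,R_m$ for which the sets $\Gamma\cdot\operatorname{int}R_j$ cover $Z$. Choose invariant PL functions $\beta_j\ge0$ supported in these sets, with $\sum\beta_j\ge1$ on $Z$. For $k\geq0$ and $0\le j\le m$ put
$$\varphi_j=\min(1,\beta_1+\dots+\beta_j),\qquad g_{k,j}=\max\big(g,\ h-\delta(k+\varphi_j)\big),\qquad X_{k,j}=\{g_{k,j}\le0\},$$
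with $\varphi_0=0$. Fix $\delta>0$ so small that every $g_{k,j}$ is strictly increasing in $t$ on every box.

All the sets $X_{k,j}$ lie between $\{h\le0\}$ and $\{g\le0\}$. Since $\varphi_m=1$ on $Z$, it follows that $X_{k,m}=X_{k+1,0}$. Also $X_{0,0}=\{h\le0\}$, and $X_{k,0}=\{g\le0\}$ for large $k$. By Lemma 3.1(3), it suffices to prove that each pair $(X_{k,j},X_{k,j-1})$ is negligible.

The difference set of this pair is the disjoint union of the translates of its part in $R_j$. Use the coordinates $(y,t)$ of that box. Let $\alpha_0(y)$ be the largest $t\in[-r,r]$ with $g_{k,j-1}(y,t)\le0$, or $-r$ if there is none. Define $\alpha_1\ge\alpha_0$ in the same way from $g_{k,j}$. These functions are $\Gamma_x$-invariant, and they are continuous by strict monotonicity. Their graphs are polyhedra, so they are PL. Since $g_{k,j}=g_{k,j-1}$ on $\partial R_j$, the part of the difference set in $R_j$ is exactly
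$$\{(y,t):\ \alpha_0(y)<t\le\alpha_1(y)\}.$$

By Lemma 3.1(2), we may replace the pair by the union of the translates of
$$(\{\alpha_0\le t\le\alpha_1\},\ \{t=\alpha_0\}).$$
Choose a $\Gamma_x$-admissible decomposition of $D$ on whose cells $\alpha_0$ and $\alpha_1$ are affine. The two graphs over the cells, the prisms between them, and their translates form an admissible decomposition.

Each cell of $D$ on which $\alpha_0\not\equiv\alpha_1$ contributes two relative cells, namely its prism and the top of that prism. The relative chain complex is therefore the cone of the identity of the complex induced from $C(D,\{\alpha_0=\alpha_1\})$ to $\Gamma$. Apply (T3) to each $\chi$-part. ∎

A *cutoff* is an invariant PL function $\rho\ge0$ that vanishes outside $P$. Let $\mathcal P$ be the set of pairs $(g,\rho)$, with $g\in\mathcal L$ and $\rho$ a cutoff, such that for each sign every zero of $g\pm\rho$ in $2P$ is noncritical for $g\pm\rho$. Give $\mathcal P$ the norm topology.

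**Lemma 4.2.** *There is a locally constant function $\mathcal T$ on $\mathcal P$ such that, for PL functions $g$,*
$$\mathcal T(g,\rho)=\mathcal T(\{g\le\rho\},\{g\le-\rho\}).\tag{1}$$

*Proof.* Fix $(g,\rho)\in\mathcal P$. Let $(g_1,\rho_1)$ and $(g_2,\rho_2)$ be sufficiently close to it, with $g_i$ PL and $\rho_i$ cutoffs. We show that the right side of (1) is the same for both pairs. Since PL functions are dense in $\mathcal L$, this common value defines a locally constant function.

Fix a PL function $w$ with values in $[0,1]$, equal to $0$ on $P$ and to $1$ outside $2P$. Put
$$\delta=\max|g_1-g_2|,\qquad g_i^\pm=g_i\pm\rho_i,\qquad m^\pm=\min(g_1^\pm,\ g_2^\pm+\delta w).$$
Then $m^\pm\le g_1^\pm$, with equality outside $2P$.

Cover the compact zero set of $g\pm\rho$ in $2P$ by finitely many neighbourhoods $W$ as in the definition of a noncritical point. If the approximations are close enough, these neighbourhoods cover the closure of $\{m^\pm\le0<g_1^\pm\}$, because $|g\pm\rho|$ is small on that set. On each $W$, the functions $g_1^\pm$ and $g_2^\pm+\delta w$ increase along the chosen vector, and hence so does $m^\pm$.

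By Lemma 4.1, both pairs $(\{m^\pm\le0\},\{g_1^\pm\le0\})$ are negligible. Two applications of Lemma 3.1(3) give
$$\mathcal T(\{g_1^-\le0\},\{g_1^+\le0\})=\mathcal T(\{m^-\le0\},\{g_1^+\le0\})=\mathcal T(\{m^-\le0\},\{m^+\le0\}).$$
Outside $P$ we have $m^-=m^+$, and on $P$ we have $w=0$. The difference set of the last pair is therefore
$$P\cap\{\min(g_1^-,g_2^-)\le0<\min(g_1^+,g_2^+)\}.$$
This set is symmetric in the indices $1$ and $2$. Lemma 3.1(2) finishes the proof. ∎

Let $\mathcal M$ be the set of $g\in\mathcal L$ with $g(0)=0$ for which every point of $2P\setminus\{0\}$ is noncritical. Fix a cutoff $\rho_0$ equal to $1$ on $\frac12P$.

For each $g\in\mathcal M$ there is $\varepsilon_0>0$ such that $(g',\varepsilon\rho_0)\in\mathcal P$ for all $0<\varepsilon\le\varepsilon_0$ and all $g'\in\mathcal M$ near $g$. Indeed, in the interior of $\frac12P$ we have $g'\pm\varepsilon\rho_0=g'\pm\varepsilon$, whose zeros differ from the origin and are thus noncritical. On the compact remainder of $2P$, every point stays noncritical under small perturbations of $g$.

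By Lemma 4.2, the formula
$$\mathcal T(g):=\mathcal T(g,\varepsilon\rho_0)\qquad(\varepsilon>0\text{ small})$$
therefore defines a **locally constant function on $\mathcal M$**.

**Lemma 4.3.** *Let $V=V_+\oplus V_-$ be an invariant orthogonal splitting, and let $q(x)=q_+(x_+)-q_-(x_-)$, where $q_\pm$ are invariant positive definite quadratic forms. For any invariant convex polytopes $D_\pm\subset V_\pm$ with $0$ in their interiors,*
$$\mathcal T(q)=\mathcal T(D_+\times D_-,\ D_+\times\partial D_-).$$

*Proof.* Rescaling does not change the right side, so assume $2(D_+\times D_-)\subset P$. Let $a(x)$ be the Minkowski functional of $D_+$ at $x_+$, and $b(x)$ that of $D_-$ at $x_-$. Put $p=a-b$.

For $x\ne0$, the vector $v=(x_+,-x_-)$ is fixed by $\Gamma_x$. Each of $a,b$ is a maximum of finitely many linear forms, and near $x$ only the forms that are maximal at $x$ matter. So for $y$ near $x$ and small $t$,
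$$a(y+tv)-a(y)=t\,a(x),\qquad b(y+tv)-b(y)=-t\,b(x).\tag{2}$$
Thus $p$ increases along $v$ at the rate $a(x)+b(x)\ge c|v|$, where $c>0$ is independent of $x$. The form $q$ also increases along $v$. The segment from $q$ to $p$ therefore lies in $\mathcal M$, and $\mathcal T(q)=\mathcal T(p)$.

The same estimate shows that $(p,\rho)\in\mathcal P$ for every cutoff with $\rho(0)>0$ and $\operatorname{Lip}\rho<c$. These cutoffs form a convex set. Hence $\mathcal T(p)=\mathcal T(p,s\sigma)$ for small $s>0$, where $\sigma=\max(0,2-a-b)$.

For $0<s\le1$ we have
$$p-s\sigma=\min\big(a-b,\ (1+s)a-(1-s)b-2s\big),$$
$$p+s\sigma=\max\big(a-b,\ (1-s)a-(1+s)b+2s\big).$$
At a zero of the first function $a>0$, and at a zero of the second $b>0$. By (2), all these zeros are noncritical. So $(p,s\sigma)\in\mathcal P$ for $0<s\le1$, and $\mathcal T(q)=\mathcal T(p,\sigma)$.

Finally, the formulas for $s=1$ give
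$$\{p\le\sigma\}\setminus\{p\le-\sigma\}=\{a\le1,\ b<1\}.$$
Now apply (1) and Lemma 3.1(2). ∎

## 5. Proof of Theorem C

We need Franz's independence lemma [Fr] in the following form. We include its classical proof.

**Lemma 5.1.** *Let $n\ge2$, and let $d_j=d_{-j}$ be real numbers indexed by $j\in(\mathbb Z/n)^\times$. If $\sum_jd_j\log|1-\zeta^j|=0$ for every $n$-th root of unity $\zeta\ne1$, then all $d_j$ vanish.*

*Proof.* It suffices to show that $\hat d(\theta)=\sum_jd_j\theta(j)$ vanishes for every Dirichlet character $\theta$ modulo $n$. For odd $\theta$ this follows from $d_j=d_{-j}$. For trivial $\theta$, summing the hypothesis over all $\zeta\neq1$ gives $\hat d(\theta)\log n=0$.

Otherwise $\theta$ is induced by an even primitive character $\theta^*$ of conductor $r>1$ dividing $n$. Use the hypothesis for $\zeta=e^{2\pi ik/r}$, multiply by $\overline{\theta^*(k)}$, and sum over $k\in(\mathbb Z/r)^\times$. This gives
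$$\hat d(\theta)\sum_k\overline{\theta^*(k)}\,\log|1-e^{2\pi ik/r}|=0.$$
The sum over $k$ is a non-zero multiple of the Dirichlet $L$-value $L(1,\theta^*)$ [Wa, Theorem 4.9]. This value is non-zero by Dirichlet's theorem. ∎

*Proof of Theorem C.* Replace $G$ by the closure of its image in $O(V)$. This changes neither $\mathcal N$, nor the invariant subspaces, nor the isomorphisms between them. So assume that $G$ is a compact Lie group.

Elements of finite order are dense in $G$, because the closure of any cyclic subgroup is the product of a torus and a finite group. Up to isomorphism $V$ has finitely many subrepresentations, and their trace functions are distinct and continuous. We can therefore fix a finite list of finite cyclic subgroups $\Gamma\subset G$ with this property: two subrepresentations of $V$ that are isomorphic over every $\Gamma$ in the list are isomorphic over $G$.

For each such $\Gamma$, each subgroup $\Lambda\subset\Gamma$ with $V^\Lambda\neq0$, and each $\phi\in\mathcal N$, define
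$$\phi^\Lambda(x+iy)=\phi(x)+\phi(y)-2\phi(0),\qquad x,y\in B\cap V^\Lambda .$$
This is a $\Gamma/\Lambda$-invariant function near $0$ in $V^\Lambda\otimes\mathbb C$. Since $\nabla\phi$ maps $B\cap V^\Lambda$ into $V^\Lambda$, its only critical point is $0$.

Apply Section 4 to the group $\Gamma/\Lambda$, with a fixed polytope $P$ for which $3P$ lies in the interior of the domain. Then $\phi\mapsto\phi^\Lambda$ is a continuous map $\mathcal N\to\mathcal M$. The finite list
$$\mathbf T(\phi)=\big(\mathcal T(\phi^\Lambda)\big)_{\Gamma,\Lambda}$$
is thus locally constant on $\mathcal N$.

Let $\mathcal N_0\subset\mathcal N$ consist of the $C^2$ functions with invertible Hessian at $0$.

**Claim.** *If $\phi_1,\phi_2\in\mathcal N_0$ and $\mathbf T(\phi_1)=\mathbf T(\phi_2)$, then the negative spaces $E_1,E_2$ of their Hessians at $0$ are isomorphic.*

The path $s^{-2}(\phi_i(sx)-\phi_i(0))$, $0<s\le1$, lies in $\mathcal N$ and converges there to the quadratic part of $\phi_i$ as $s\to0$. So we may assume that $\phi_i$ is a quadratic form. Then Lemmas 4.3 and 3.2 compute $\mathcal T(\phi_i^\Lambda)$, with $V_-=E_i^\Lambda\otimes\mathbb C$.

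Fix $\Gamma$ in the list. For a character $\psi$ of $\Gamma$, let $d_\psi$ be its multiplicity in $E_1\otimes\mathbb C$ minus its multiplicity in $E_2\otimes\mathbb C$. Then $d_\psi=d_{\bar\psi}$. We prove $d_\psi=0$ by induction on the order $n$ of $\psi$. Let $\Lambda\subset\Gamma$ be the subgroup of index $n$. If $V^\Lambda=0$ there is nothing to prove.

If $n=1$, the homology recorded in $\mathcal T(\phi_i^\Gamma)$ lies in degree $2\dim E_i^\Gamma$. Hence $\dim E_1^\Gamma=\dim E_2^\Gamma$, as required.

Let $n\ge2$. By induction, $d_\psi=0$ for the non-faithful characters of $\Gamma/\Lambda$. Equality of the torsions therefore gives
$$\sum_{\psi\text{ faithful on }\Gamma/\Lambda}d_\psi\log|1-\chi(\gamma_\psi)|=0$$
for every character $\chi\ne1$ of $\Gamma/\Lambda$. Fix a generator $\gamma$ of $\Gamma/\Lambda$ and write $\gamma_\psi=\gamma^j$. The map $\psi\mapsto j$ is a bijection from the faithful characters onto $(\mathbb Z/n)^\times$, and it sends $\bar\psi$ to $-j$. Moreover $\chi(\gamma)$ runs through all $n$-th roots of unity other than $1$. Lemma 5.1 completes the induction.

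So $E_1\cong E_2$ over each $\Gamma$ in the list, and hence over $G$. This proves the claim.

Now put $\kappa(\phi)=[E^-(D^2\phi_1(0))]$ if some $\phi_1\in\mathcal N_0$ has $\mathbf T(\phi_1)=\mathbf T(\phi)$, and put $\kappa(\phi)=0$ otherwise. By the claim, $\kappa$ is well defined. It is a function of $\mathbf T$, so it is locally constant. ∎

## 6. Proof of Theorem A

The reduction to finite dimensions in [IJSW] exhausts $H$ by finite-dimensional invariant subspaces. For a general group this is impossible, so we use a different reduction.

**Lemma 6.1.** *There are a finite-dimensional invariant subspace $X\subset H$ and a continuous path $K_\lambda$ of equivariant selfadjoint operators with range in $X$ such that $L_\lambda+K_\lambda$ is invertible for all $\lambda\in I$.*

*Proof.* Adding the orthogonal projection onto $\ker L_\mu$ makes $L_\lambda$ invertible for $\lambda$ near $\mu$. So there are a partition $0=t_0<\dots<t_m=1$ and equivariant finite-rank orthogonal projections $\Pi_i$ such that, on $[t_{i-1},t_i]$, the operator $A_\lambda=L_\lambda+\Pi_i$ is invertible and $\|A_{t_{i-1}}^{-1}A_\lambda-1\|<1$.

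On this interval write $A=A_{t_{i-1}}$, and define $M_\lambda=(A^{-1}A_\lambda)^{1/2}$ by the binomial series. This operator is equivariant and invertible, and $M_{t_{i-1}}=1$. The identity $W^*A=AW$ holds for $W=A^{-1}A_\lambda$, and hence for $W=M_\lambda$. Therefore $M_\lambda^*AM_\lambda=A_\lambda$.

Start with $K_0=\Pi_1$ and define successively, on $[t_{i-1},t_i]$,
$$K_\lambda=\Pi_i+M_\lambda^*(K_{t_{i-1}}-\Pi_i)M_\lambda .$$
This is a continuous path of equivariant selfadjoint operators of finite rank, and
$$L_\lambda+K_\lambda=M_\lambda^*(L_{t_{i-1}}+K_{t_{i-1}})M_\lambda$$
is invertible. Replace $K$ by a sufficiently fine piecewise linear interpolation, and let $X$ be the sum of the ranges at the nodes. ∎

Let $\Pi$ be the orthogonal projection onto $X$, and put $V=X\oplus X$. For $w=(y,z)\in V$ define the invariant function
$$F_\lambda(u,w)=f_\lambda(u)+\big\langle y+\Pi u,\ z+\tfrac12K_\lambda u\big\rangle .$$
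Its critical points are given by
$$\nabla f_\lambda(u)=0,\qquad w=\big(-\Pi u,\,-\tfrac12K_\lambda u\big).\tag{3}$$
Its second derivative with respect to $u$ at the origin is the invertible operator $L_\lambda+K_\lambda$.

By the implicit function theorem and the compactness of $I$, there is a closed ball $B\subset V$ about $0$ such that $\nabla_uF_\lambda(u,w)=0$ has a unique small solution $u=\eta_\lambda(w)$ for each $(\lambda,w)\in I\times B$. The maps $\eta$ and $D_w\eta$ are continuous, and $\eta_\lambda(0)=0$. By uniqueness, $\eta_\lambda$ is equivariant.

Put $\phi_\lambda(w)=F_\lambda(\eta_\lambda(w),w)$. Then $\nabla\phi_\lambda(w)=\nabla_wF_\lambda(\eta_\lambda(w),w)$. So $\lambda\mapsto\phi_\lambda$ is a continuous path of invariant functions in $C^2(B)$, each critical at $0$. By (3),
$$w\ne0\text{ is critical for }\phi_\lambda\ \Longrightarrow\ \eta_\lambda(w)\text{ is a non-zero critical point of }f_\lambda.\tag{4}$$

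Let $\ell_\lambda=D^2\phi_\lambda(0)$ and $Q(y,z)=(z,y)$. The definition of $F$ and the Schur complement formula give
$$D^2F_\lambda(0)=S_\lambda^*(L_\lambda\oplus Q)S_\lambda=T_\lambda^*\big((L_\lambda+K_\lambda)\oplus\ell_\lambda\big)T_\lambda,$$
where
$$S_\lambda(u,y,z)=\big(u,\ y+\Pi u,\ z+\tfrac12K_\lambda u\big),\qquad T_\lambda(u,w)=\big(u-D\eta_\lambda(0)w,\ w\big).$$
In particular, $\ell_\lambda$ is invertible exactly when $L_\lambda$ is. Scaling the off-diagonal blocks deforms $S_\lambda$ and $T_\lambda$ to the identity through invertible equivariant operators. By (S1)–(S3), for regular $a<b$,
$$\operatorname{sf}_G(L;a,b)=[E^-(\ell_a)]-[E^-(\ell_b)].\tag{5}$$

*Proof of part 1.* Suppose that $(a,b)$ contains no bifurcation point. As $a$ and $b$ are regular, neither does $[a,b]$. By compactness and (4), we can shrink $B$ so that $\phi_\lambda\in\mathcal N$ for all $\lambda\in[a,b]$. Theorem C gives $\kappa(\phi_a)=\kappa(\phi_b)$. So the right side of (5) vanishes, a contradiction.

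*Proof of part 2.* Suppose that $0$ is an isolated critical point of $f_{\lambda_0}$. By (4), we can shrink $B$ so that $\phi_{\lambda_0}\in\mathcal N$. The class $[E^-(\ell_\lambda)]$ is constant on $[a,\lambda_0)$ and on $(\lambda_0,b]$, and its two values differ by (5). On at least one side it therefore differs from $\kappa(\phi_{\lambda_0})$.

By Theorem C, $\phi_\lambda\notin\mathcal N$ for all $\lambda$ on that side that are close to $\lambda_0$. Each such $\phi_\lambda$ has a critical point $w_\lambda\in B\setminus\{0\}$. Every accumulation point of $w_\lambda$ as $\lambda\to\lambda_0$ is critical for $\phi_{\lambda_0}$, so $w_\lambda\to0$. Take $u_\lambda=\eta_\lambda(w_\lambda)$ and apply (4). ∎

## 7. Proof of Theorem B

Call a path $L$ in $\mathcal F$, defined on an arbitrary interval $U$, *balanced* if:

- its regular parameters are dense and include any endpoints that belong to $U$;
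- the equivariant spectral flow between any two regular parameters vanishes.

A *push-off* of $L$ is a continuous map $A:U\times[0,1]\to\mathcal F$ such that $A(\lambda,0)=L_\lambda$ and $A(\lambda,s)$ is invertible for all $s>0$.

**Lemma 7.1.** *Let $L$ be balanced and let $\varepsilon:U\to(0,\infty)$ be continuous. Then $L$ has a push-off with $\|A(\lambda,s)-L_\lambda\|\le\varepsilon(\lambda)$, and with $A(\lambda,s)=L_\lambda$ at any endpoint belonging to $U$.*

*Proof.* **Gluing.** Suppose that $L$ has a push-off near every parameter. Cut $U$ at regular parameters into a locally finite family of compact intervals, each carrying a push-off $A$. On each interval replace $A(\lambda,s)$ by $A(\lambda,\beta(\lambda)s)$, where $\beta$ is continuous, sufficiently small, positive in the interior and zero at the ends. The resulting maps fit together and have all the required properties.

**Local existence.** We construct a push-off near $\lambda_0$ by induction on $d=\dim\ker L_{\lambda_0}$, for all balanced paths on all Hilbert spaces at once. If $d=0$, take $A(\lambda,s)=L_\lambda$.

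Let $d>0$, so that $\lambda_0$ is an interior point, and put $N=\ker L_{\lambda_0}$. For small $c>0$, the projection $\Pi_\lambda=1_{[-c,c]}(L_\lambda)$ is continuous near $\lambda_0$ and has range $N$ at $\lambda_0$. Conjugate $L_\lambda$ by the orthogonal factor in the polar decomposition of
$$\Pi_\lambda\Pi_{\lambda_0}+(1-\Pi_\lambda)(1-\Pi_{\lambda_0}).$$
On an open interval about $\lambda_0$, this puts $L_\lambda$ in the form $\ell_\lambda\oplus L'_\lambda$ on $N\oplus N^\perp$, with $L'_\lambda$ invertible. It suffices to find a push-off of the balanced path $\ell$.

By (S3), the spaces $E^-(\ell_\lambda)$ at regular parameters are all isomorphic to one invariant subspace $E\subset N$. Let $Q$ be $-1$ on $E$ and $1$ on its orthogonal complement in $N$. Let $\mathcal O$ be the set of invertible equivariant selfadjoint operators on $N$ with norm at most $2$ and negative space isomorphic to $E$.

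The set $\mathcal O$ is path-connected. Indeed, each element is joined to its sign by a segment in $\mathcal O$. The signs correspond to the invariant subspaces of $N$ isomorphic to $E$. By Schur's lemma these form a product of real, complex and quaternionic Grassmannians.

Put $m(\lambda)=\|\ell_\lambda\|$, and let $W$ be a component of the open set $\{m>0\}$. On $W$ all kernels have dimension less than $d$. By induction and gluing, $\ell|_W$ has a push-off $A'$ with $\|A'-\ell\|\le m$.

For $s>0$ we have $A'(\lambda,s)/m(\lambda)\in\mathcal O$. This holds because the class of the negative space is constant on the connected set $W\times(0,1]$, and equals $[E]$ when $\lambda$ is regular and $s$ is small. Since $W$ is contractible and $\mathcal O$ is path-connected, the map $A'(\cdot,1)/m$ is homotopic in $\mathcal O$ to the constant map $Q$.

Concatenating these two homotopies on each component gives a continuous map $C$ on $\{m>0\}\times[0,\infty)$ with
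$$C(\lambda,0)=\ell_\lambda/m(\lambda),\qquad C(\lambda,t)\in\mathcal O\quad(t>0),\qquad C(\lambda,t)=Q\quad(t\ge1).$$
Define
$$A(\lambda,s)=\begin{cases}(m(\lambda)+s)\,C\big(\lambda,s/m(\lambda)\big),&m(\lambda)>0,\\ sQ,&m(\lambda)=0.\end{cases}$$
Near a point with $m=0$ and $s>0$, this equals $(m+s)Q$. At a point with $m=s=0$ it is continuous because $\|A\|\le2(m+s)$. So $A$ is a push-off of $\ell$. ∎

**Lemma 7.2.** *Let $L$ be balanced on $[a,b]$ and let $\delta>0$. There is an invariant family*
$$f_\lambda(u)=\tfrac12\langle L_\lambda u,u\rangle+r_\lambda(u)$$
*on $[a,b]\times H$ with no non-zero critical points, such that $r_a=r_b=0$, $D^2r_\lambda(0)=0$, and $\|D^jr_\lambda(u)\|\le\delta\|u\|^{2-j}$ for $j=0,1,2$.*

*Proof.* Take $A$ from Lemma 7.1 with a small constant $\varepsilon$. Choose $1=s_0>s_1>\dots\to0$ so that, for every $\lambda$, the segment between $A_k(\lambda):=A(\lambda,s_k)$ and $A_{k+1}(\lambda)$ consists of invertible operators. This is possible by uniform continuity on each compact set $[a,b]\times[2^{-i-1},2^{-i}]$. By compactness, there is $c_k>0$ such that $\|Tu\|\ge c_k\|u\|$ for all $T$ on the $k$-th segment and all $\lambda$.

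Let $\theta:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $t_0=0$ and $t_{k+1}=t_k+T_k$, where $T_k=\max(1,\,2\varepsilon\|\theta'\|_\infty/c_k)$. Define $R_\lambda(t)=A_0(\lambda)$ for $t\le0$, and
$$R_\lambda(t)=A_k(\lambda)+\theta\Big(\frac{t-t_k}{T_k}\Big)\big(A_{k+1}(\lambda)-A_k(\lambda)\big)\qquad(t_k\le t\le t_{k+1}).$$
Then $\|R_\lambda'(t)\|\le c_k$ on $[t_k,t_{k+1}]$. Set
$$f_\lambda(u)=\tfrac12\big\langle R_\lambda(-\log\|u\|)\,u,\ u\big\rangle,\qquad f_\lambda(0)=0.$$

For $u\ne0$ and $t=-\log\|u\|$,
$$\nabla f_\lambda(u)=R_\lambda(t)u-\frac{\langle R_\lambda'(t)u,u\rangle}{2\|u\|^2}\,u.$$
If $t\in[t_k,t_{k+1}]$, this has norm at least $c_k\|u\|/2$. If $t\le0$, it equals $A_0(\lambda)u\ne0$. So there are no non-zero critical points.

Differentiating $r_\lambda(u)=\frac12\langle(R_\lambda(t)-L_\lambda)u,u\rangle$ gives, for $j\le2$ and an absolute constant $C_0$,
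$$\|D^jr_\lambda(u)\|\le C_0\|u\|^{2-j}\big(\|R_\lambda(t)-L_\lambda\|+\|R'_\lambda(t)\|+\|R''_\lambda(t)\|\big).$$
Since $T_k\geq1$, the bracket is at most a fixed multiple of $\varepsilon$. It tends to $0$ uniformly in $\lambda$ as $t\to\infty$, because $A_k\to L$ uniformly. Hence $r_\lambda$ is $C^2$, its derivatives are jointly continuous, and $D^2r_\lambda(0)=0$. The stated bounds hold for small $\varepsilon$. Finally, $R_\lambda\equiv L_\lambda$ for $\lambda=a,b$. ∎

*Proof of Theorem B.* The set $\operatorname{Bif}(f)$ is closed and lies in $\Sigma(L)$. By Theorem A it meets every neighbourhood of every point of $J_G(L)$, so it contains $J_G(L)$.

Conversely, let $S$ be closed with $J_G(L)\subset S\subset\Sigma(L)$. A compact interval in $I\setminus S$ with regular endpoints misses $J_G(L)$. It can therefore be cut at regular parameters into finitely many pieces with zero equivariant spectral flow. So $L$ is balanced on each component of $I\setminus S$.

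Cut these components at regular parameters into compact intervals $I_1,I_2,\dots$ that form a locally finite family in $I\setminus S$. Apply Lemma 7.2 on $I_k$ with $\delta=2^{-k}$, and extend the resulting remainder $r^k$ by zero to all $\lambda\in I$. The series
$$f_\lambda(u)=\tfrac12\langle L_\lambda u,u\rangle+\sum_kr^k_\lambda(u)$$
converges, together with its first two $u$-derivatives, uniformly on bounded subsets of $I\times H$. It defines an invariant family with Hessians $L$.

For $\lambda$ in the relatively open set $I\setminus S$, the function $f_\lambda$ has no non-zero critical point. For $\lambda\in S$ it is quadratic, and every vector of the non-zero space $\ker L_\lambda$ is critical. Hence $\operatorname{Bif}(f)=S$. ∎

**Remark.** The density hypothesis in Theorem B cannot be dropped. Take $G$ trivial, $H=\mathbb R^2$ and
$$L_\lambda=\operatorname{diag}\big(\operatorname{dist}(\lambda,[\tfrac14,\tfrac34]),\ |\lambda-\tfrac12|-\tfrac18\big).$$
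Every invertible $L_\lambda$ is positive definite, so $J_G(L)=\emptyset$. If a family with these Hessians had no bifurcation, the critical groups of $0$ would be independent of $\lambda$. The origin would then be a local minimum of $f_{1/2}$ [MW, Chapter 8]. This is impossible, since $L_{1/2}$ has a negative eigenvalue.
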